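\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Res}{Res}
\newcommand{\sv}{\mathop{\mathrm{sV}\hspace{-2.5mm}\mathrm{V}}\nolimits}
\newcommand{\sBr}{\mathsf{A}}
\newcommand{\K}{\mathbb{C}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\rel}[1]{(\mathrm{R}_{#1})}

\allowdisplaybreaks

\begin{document}

\title[Hook representations and anticommuting variables]{Calibrated hook representations of periplectic Brauer algebras and derivations of an exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Im and Norton proved that the exterior powers of the standard representation of the symmetric group extend to irreducible calibrated representations of the periplectic Brauer algebra and of its degenerate affine version. We give a short, self-contained proof. The cup-caps and, up to scalars, the Jucys--Murphy elements act by derivations of an exterior algebra, and all the defining relations follow from evaluating operators on six elements in at most three anticommuting variables. We recover the representing matrices, the spectrum, and the non-semisimple branching rule.
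\end{abstract}

\maketitle

\section*{Introduction}

The periplectic Brauer algebra $\sBr_n$ is a signed relative of the Brauer algebra with loop value $0$. It is generated by the simple transpositions $s_i$ of $S_n$ and by cup-caps $e_i$, and Moon introduced it in order to study tensor powers of the vector representation of the periplectic Lie superalgebra \cite{Moon}. Coulembier showed that it has a commuting family of Jucys--Murphy elements $Y_1,\dots,Y_n$ \cite{Coulembier}. Replacing these by formal variables $y_1,\dots,y_n$ leads to the degenerate affine periplectic Brauer algebra $\sv_n$ of \cite{ChenPeng},\cite{VW}.

For the symmetric group, the Jucys--Murphy elements can be diagonalized on every representation, and Okounkov and Vershik derive the whole theory from their eigenvalues \cite{OkounkovVershik}. The algebra $\sBr_n$ is not semisimple, and one has to search for the representations on which the $Y_j$ are diagonalizable. These are called \textit{calibrated}. Im and Norton found an infinite family \cite{ImNorton}. Let $V_n$ be the standard representation of $S_n$. Their main theorem says that for $1\leq k\leq n-2$ and $\alpha\in\K$, the hook representation $\Lambda^kV_n$ extends to an irreducible calibrated $\sv_n$-representation on which $y_1$ acts by $\alpha$ and no $e_i$ acts by $0$. For $\alpha=0$ it is an irreducible calibrated $\sBr_n$-representation. Their proof \cite[Section 3.3]{ImNorton} lists the entries of matrices of size $\binom{n-1}{k}$ and multiplies them case by case. It also uses the homomorphism $\sv_n\to\sBr_n$ to avoid checking most of the relations that involve the $y_j$.

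In this paper we treat all $k$ at once, inside the exterior algebra $E$ on variables $x_1,\dots,x_n$. The point is to use two bases of $E$. In the monomials in the $x_a$, the operators $s_i$ and $e_i$ involve only two variables, so relations between them are easy to see. In the monomials in the differences $x_a-x_{a+1}$, the $y_j$ are diagonal. Since $e_i$ and $y_j$ are given by derivations, passing from one basis to the other costs nothing. The proof uses no result about $\sBr_n$ or $\sv_n$ beyond their definitions.

The space $E$ has appeared before. It can be identified with $(\K^{1|1})^{\otimes n}$, and up to conventions our $s_i$ and $e_i$ are then Moon's operators for $\mathfrak{p}(1)$. Thus the existence of an action of $\sv_n$ on $E$ is a special case of the tensor product constructions in \cite{Moon},\cite{ChenPeng},\cite{VW}, which for the $y_j$ rely on a Casimir-like element. We prove this case directly. Writing Temperley--Lieb generators with loop value $0$ as quadratic expressions in fermions is familiar from the $\mathfrak{gl}(1|1)$ spin chain, see Read and Saleur \cite{ReadSaleur}. The formula for $e_i$ in the basis of differences is a signed analogue of the dimer representation of Morin-Duchesne, Rasmussen, and Ruelle \cite{Dimer}. The representations $\CC_\alpha(\Lambda^kV_n)$, their matrices, their spectrum, and their branching rule are all due to Im and Norton. Our contribution is the closed formula for the $y_j$ by derivations of $E$ and the proof to which it leads.

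Section \ref{algebras} fixes the definitions. In Section \ref{construction} we write down the operators, prove one identity on two strands and one on three strands (Lemmas \ref{two} and \ref{three}), and deduce the main theorem (Theorem \ref{main}). In Section \ref{branching} we read off the spectrum and the branching rule.

\section{The periplectic Brauer algebra and its degenerate affine version}\label{algebras}

\subsection{Generators and relations}
We work over $\K$ and assume $n\geq 2$. The signs and the numbering of the relations are those of \cite{ImNorton}.

\begin{definition}\label{def svn}\cite{ChenPeng},\cite{VW}
The algebra $\sv_n$ has generators $s_i,e_i$ $(1\leq i\leq n-1)$ and $y_j$ $(1\leq j\leq n)$, and the following relations, for all indices for which they make sense:
\begin{align*}
\rel1\;\;&s_i^2=1,\\
\rel2\;\;&\text{(i) } s_ie_j=e_js_i\ \text{ and \ (ii) } e_ie_j=e_je_i\ \text{ if }|i-j|>1,\\
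&\text{(iii) } e_iy_j=y_je_i\ \text{ if }j\neq i,i+1,\qquad \text{(iv) } y_iy_j=y_jy_i,\\
\rel3\;\;&\text{(i) } s_is_j=s_js_i\ \text{ if }|i-j|>1,\qquad \text{(ii) } s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\\
&\text{(iii) } s_iy_j=y_js_i\ \text{ if }j\neq i,i+1,\\
\rel4\;\;&\text{(i) } e_{i+1}e_ie_{i+1}=-e_{i+1},\qquad \text{(ii) } e_ie_{i+1}e_i=-e_i,\\
\rel5\;\;&\text{(i) } e_is_i=e_i\ \text{ and }\ s_ie_i=-e_i,\\
&\text{(ii) } s_ie_{i+1}e_i=s_{i+1}e_i,\qquad \text{(iii) } s_{i+1}e_ie_{i+1}=-s_ie_{i+1},\\
&\text{(iv) } e_{i+1}e_is_{i+1}=e_{i+1}s_i,\qquad \text{(v) } e_ie_{i+1}s_i=-e_is_{i+1},\\
\rel6\;\;&e_i^2=0,\\
\rel7\;\;&\text{(i) } s_iy_i-y_{i+1}s_i=-e_i-1,\qquad \text{(ii) } y_is_i-s_iy_{i+1}=e_i-1,\\
\rel8\;\;&\text{(i) } e_i(y_i-y_{i+1})=-e_i,\qquad \text{(ii) } (y_i-y_{i+1})e_i=e_i.
\end{align*}
The $s_i$ and $e_i$ generate the subalgebra $\sBr_n$, the periplectic Brauer algebra.
\end{definition}

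\subsection{Jucys--Murphy elements and calibrated representations}
The Jucys--Murphy elements of $\sBr_n$ are given by $Y_1=0$ and $Y_{j+1}=s_jY_js_j+s_j+e_j$.

\begin{definition}
A finite-dimensional $\sv_n$-representation is calibrated if it has a basis of joint eigenvectors for $y_1,\dots,y_n$. For $\sBr_n$ we make the same definition with $Y_1,\dots,Y_n$. The spectrum of a calibrated representation is the set of $n$-tuples of eigenvalues of these basis vectors.
\end{definition}

\section{Construction of the calibrated representations inside an exterior algebra}\label{construction}

\subsection{The operators}
Let $E$ be the exterior algebra on $x_1,\dots,x_n$; we omit the sign $\wedge$. The group $S_n$ acts on $E$ by the automorphisms $w(x_a)=x_{w(a)}$, and $s_i$ denotes the transposition $(i,i+1)$. Put
$$v_a=(-1)^a(x_a-x_{a+1})\quad (1\leq a\leq n-1),\qquad v_n=x_n.$$
The signs $(-1)^a$ serve only to match the matrices in \cite{ImNorton}. For $I=\{a_1<\dots<a_k\}\subseteq\{1,\dots,n\}$ let $v_I=v_{a_1}\cdots v_{a_k}$. The $v_I$ are a basis of $E$. The vectors $v_1,\dots,v_{n-1}$ span the standard representation $V_n$, and the $v_I$ with $|I|=k$ and $n\notin I$ are a basis of $\Lambda^kV_n\subset E$.

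A \textit{derivation} of $E$ is a linear map $D$ with $D(fg)=D(f)g+fD(g)$, without signs. Each linear endomorphism of the span of the $x_a$ extends to a unique derivation.

\begin{definition}\label{operators}
For $a\neq b$ and for $1\leq j\leq n$, let $e_{ab}$ and $N_j$ be the derivations with
$$e_{ab}(x_c)=\begin{cases}x_b-x_a&\text{if }c\in\{a,b\},\\0&\text{otherwise,}\end{cases}
\qquad
N_j(x_c)=\begin{cases}x_c-x_j&\text{if }c<j,\\0&\text{otherwise.}\end{cases}$$
Fix $\alpha\in\K$ and set
$$e_i=e_{i,i+1},\qquad y_j=\alpha+j-1-2N_j.$$
\end{definition}

The symmetries of this definition give, for $w\in S_n$,
\begin{equation}\label{symmetry}
e_{ba}=-e_{ab},\qquad we_{ab}w^{-1}=e_{w(a)w(b)},\qquad s_iN_j=N_js_i\ \text{ if }j\neq i,i+1.
\end{equation}
Moreover $N_j(v_a)=v_a$ for $a<j$ and $N_j(v_a)=0$ for $a\geq j$. By the Leibniz rule,
\begin{equation}\label{eigenvalues}
y_jv_I=\bigl(\alpha+j-1-2\,\#\{a\in I\mid a<j\}\bigr)\,v_I.
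\end{equation}
In particular, $y_{i+1}-y_i$ acts on $v_I$ by $-1$ if $i\in I$ and by $1$ if $i\notin I$.

\subsection{Relations on two and three strands}

\begin{lemma}\label{two}
On $E$ we have
\begin{equation}\label{JM}
y_{i+1}=s_iy_is_i+s_i+e_i.
\end{equation}
Furthermore $e_i^2=0$, and $e_iu=e_i$ and $ue_i=-e_i$ for both $u=s_i$ and $u=y_{i+1}-y_i$.
\end{lemma}

\begin{proof}
We have $y_{i+1}-s_iy_is_i=1-2P$, where $P=N_{i+1}-s_iN_is_i$ is the derivation that sends $x_i$ to $x_i-x_{i+1}$ and kills every other variable. The operators $s_i$, $e_i$, $P$ commute with right multiplication by the variables other than $x_i,x_{i+1}$, so they are determined by the following table.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 &\quad 1\quad &x_i&x_{i+1}&x_ix_{i+1}\\ \hline
s_i&1&x_{i+1}&x_i&-x_ix_{i+1}\\
e_i&0&x_{i+1}-x_i&x_{i+1}-x_i&0\\
P&0&x_i-x_{i+1}&0&x_ix_{i+1}
\end{array}$$
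In each column $s_i+e_i=1-2P$. This is \eqref{JM}.

The ideal $v_iE$ is spanned by the products of $x_i-x_{i+1}$ and $x_ix_{i+1}$ with monomials in the other variables. By the table, $e_i$ maps $E$ into $v_iE$ and kills $v_iE$. Both choices of $u$ act by $-1$ on $v_iE$ and by $1$ on $E/v_iE$, the first by the table and the second by \eqref{eigenvalues}. The remaining identities follow.
\end{proof}

\begin{lemma}\label{three}
Let $a,b,c$ be distinct and let $\gamma\in S_n$ be the cycle $a\mapsto b\mapsto c\mapsto a$. Then
$$e_{bc}\,e_{ab}=\gamma\,e_{ab}=e_{bc}\,\gamma.$$
\end{lemma}

\begin{proof}
The second equality is a case of \eqref{symmetry}. By the table and \eqref{symmetry}, the image of $e_{ab}$ is spanned by the elements $(x_b-x_a)g$ and $(x_b-x_a)x_cg$, where $g$ is a monomial not involving $x_a,x_b,x_c$. Both $e_{bc}$ and $\gamma$ commute with right multiplication by such a $g$, and
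\begin{align*}
e_{bc}(x_b-x_a)&=x_c-x_b=\gamma(x_b-x_a),\\
e_{bc}\bigl((x_b-x_a)x_c\bigr)&=0-x_a(x_c-x_b)=(x_c-x_b)x_a=\gamma\bigl((x_b-x_a)x_c\bigr).
\end{align*}
So $e_{bc}$ and $\gamma$ agree on the image of $e_{ab}$.
\end{proof}

\subsection{The exterior powers of the standard representation}
From now on $I\subseteq\{1,\dots,n-1\}$. Given $i\notin I$, let $I^{\pm}$ be the set obtained from $I$ by replacing $i\pm1$ with $i$. If $i\pm1\notin I$, we interpret $v_{I^\pm}$ as $0$.

\begin{theorem}[Im--Norton]\label{main}
Let $0\leq k\leq n-1$ and $\alpha\in\K$. The operators of Definition \ref{operators} extend the $S_n$-representation $\Lambda^kV_n$ to an irreducible calibrated $\sv_n$-representation $\CC_\alpha(\Lambda^kV_n)$ on which $y_1$ acts by $\alpha$. The action is given by \eqref{eigenvalues} and
\begin{equation}\label{matrices}
\begin{aligned}
s_iv_I&=-v_I, & e_iv_I&=0 &&\text{if }i\in I,\\
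s_iv_I&=v_I-v_{I^+}-v_{I^-},\quad & e_iv_I&=v_{I^+}-v_{I^-}\quad &&\text{if }i\notin I.
\end{aligned}
\end{equation}
If $1\leq k\leq n-2$, then every $e_i$ acts by a nonzero operator. Finally, $\CC_0(\Lambda^kV_n)$ is an irreducible calibrated $\sBr_n$-representation on which $Y_j$ acts as $y_j$.
\end{theorem}

\begin{proof}
\underline{The relations}. We check them on all of $E$. Relations $\rel1$ and $\rel3$(i),(ii) hold in $S_n$. Relation $\rel3$(iii) follows from \eqref{symmetry}, and $\rel2$(iv) from \eqref{eigenvalues}. Lemma \ref{two} contains $\rel5$(i), $\rel6$, and $\rel8$. Multiplying \eqref{JM} by $s_i$ on the right, respectively on the left, gives the two parts of $\rel7$. Equation \eqref{JM} also expresses $e_i$ in terms of $s_i,y_i,y_{i+1}$, so $\rel2$(i)--(iii) follow from $\rel3$(i),(iii) and $\rel2$(iv).

Now apply Lemma \ref{three} to $(a,b,c)=(i,i+1,i+2)$, where $\gamma=s_is_{i+1}$, and to $(a,b,c)=(i+2,i+1,i)$, where $\gamma=s_{i+1}s_i$. Since $e_{ba}=-e_{ab}$, we get
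$$e_{i+1}e_i=s_is_{i+1}e_i=e_{i+1}s_is_{i+1},\qquad
e_ie_{i+1}=-s_{i+1}s_ie_{i+1}=-e_is_{i+1}s_i.$$
After moving one transposition to the other side, these four equalities are $\rel5$(ii),(iv),(iii),(v). They also give $\rel4$:
$$e_{i+1}e_ie_{i+1}=s_is_{i+1}e_ie_{i+1}=-e_{i+1},\qquad
e_ie_{i+1}e_i=-s_{i+1}s_ie_{i+1}e_i=-e_i.$$

\underline{The matrices}. On $V_n$ we have $s_iv_i=-v_i$, $s_iv_{i\pm1}=v_{i\pm1}-v_i$, and $e_iv_{i\pm1}=\pm v_i$. The other basis vectors are fixed by $s_i$, respectively killed by $e_i$. As $s_i$ is an automorphism, $e_i$ is a derivation, and $v_i^2=0$, we obtain \eqref{matrices}; replacing $v_{i\pm1}$ by $v_i$ leaves the factors in increasing order, so there are no further signs. Hence $\Lambda^kV_n$ is a subrepresentation of $E$. By \eqref{eigenvalues} it is calibrated and $y_1$ acts by $\alpha$. If $1\leq k\leq n-2$, then for each $i$ some $k$-subset $I$ omits $i$ and contains $i-1$ or $i+1$, and then $e_iv_I\neq0$.

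\underline{Irreducibility}. The eigenvalues of the $y_{i+1}-y_i$ on $v_I$ determine $I$. So a subrepresentation is spanned by the $v_I$ that it contains. By the formula for $e_i$, if it contains $v_I$ then it contains $v_J$ whenever $J$ arises from $I$ by moving one element to an adjacent vacant place in $\{1,\dots,n-1\}$. These moves are reversible and lead from any $k$-subset to $\{1,\dots,k\}$. A nonzero subrepresentation therefore contains every $v_I$.

When $\alpha=0$, equation \eqref{JM} and induction show that $Y_j$ acts as $y_j$. Then $\sBr_n$ and $\sv_n$ act through the same algebra of operators, which proves the last assertion.
\end{proof}

\begin{remark}
Formulas \eqref{eigenvalues} and \eqref{matrices} are the matrices of \cite[Section 3.3]{ImNorton}, so these are the same representations in the same basis. There, irreducibility is deduced from the classical fact that $\Lambda^kV_n$ is an irreducible $S_n$-representation for $0\leq k\leq n-1$ \cite[Proposition 3.12]{FultonHarris}. That fact can replace the paragraph on irreducibility above.
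\end{remark}

\begin{example}
Let $n=5$, $k=2$, and $\alpha=0$. Then
$$s_2(v_1v_3)=v_1v_3-v_1v_2-v_2v_3,\qquad e_2(v_1v_3)=v_1v_2-v_2v_3,$$
and $(Y_1,\dots,Y_5)$ acts on $v_1v_3$ by $(0,-1,0,-1,0)$.
\end{example}

\section{The spectrum, the branching rule, and Pascal's triangle}\label{branching}

The results of \cite[Section 4]{ImNorton} on the spectrum and on restriction follow quickly from the same formulas.

\subsection{The spectrum}

\begin{corollary}
The spectrum of $\CC_0(\Lambda^kV_n)$ consists of all $(a_1,\dots,a_n)$ with $a_1=0$, $a_{i+1}=a_i\pm1$ for all $i$, and $a_n=n-1-2k$. Each occurs with multiplicity one.
\end{corollary}

\begin{proof}
Such a sequence has exactly $k$ downward steps. By \eqref{eigenvalues}, $v_I$ gives the sequence with $a_{i+1}=a_i-1$ precisely for $i\in I$.
\end{proof}

\subsection{Restriction from $\sBr_n$ to $\sBr_{n-1}$}
Here $\sBr_{n-1}$ acts through the $s_i$ and $e_i$ with $i\leq n-2$. For $k=0$ and $k=n-1$, formula \eqref{matrices} gives the trivial and the sign representation with all $e_i$ acting by $0$, and these restrict to representations of the same kind.

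\begin{theorem}[Im--Norton]\label{restriction}
Let $1\leq k\leq n-2$. There is a non-split exact sequence of $\sBr_{n-1}$-representations
$$0\to\CC_0(\Lambda^kV_{n-1})\to\Res^{\sBr_n}_{\sBr_{n-1}}\CC_0(\Lambda^kV_n)\to\CC_0(\Lambda^{k-1}V_{n-1})\to0.$$
In particular, the restriction is indecomposable.
\end{theorem}

\begin{proof}
Let $W$ be the span of the $v_I$ with $n-1\notin I$, and let $W'$ be the span of those with $n-1\in I$. By \eqref{matrices}, $W$ is a subrepresentation equal to $\CC_0(\Lambda^kV_{n-1})$, and deleting $n-1$ from $I$ identifies the quotient by $W$ with $\CC_0(\Lambda^{k-1}V_{n-1})$.

By \eqref{eigenvalues}, $Y_{n-1}$ acts on $W$ by $n-2-2k$ and on $W'$ by $n-2k$. So $W'$ is the only complement of $W$ that is stable under $Y_{n-1}$. It is not stable under $e_{n-2}$: for $I=\{1,\dots,k-1,n-1\}$, the vector $e_{n-2}v_I$ has the nonzero component $v_{\{1,\dots,k-1,n-2\}}$ in $W$. Thus the sequence does not split. Its two ends are irreducible, so its middle term is indecomposable.
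\end{proof}

The branching graph of the family $\CC_0(\Lambda^kV_n)$ is therefore Pascal's triangle, and the basis vectors $v_I$ are its paths.

\subsection{Final remarks}
1. We never divided by anything, so the relations hold on $E$ over any commutative ring. The rest of the argument only needs a field in which $1\neq-1$. Theorems \ref{main} and \ref{restriction} thus remain true over every field of characteristic different from $2$, even when $\Lambda^kV_n$ is reducible for $S_n$.

2. The subalgebra $\bigoplus_k\Lambda^kV_n$ of $E$ is the kernel of the odd operator $\sum_a\partial/\partial x_a$, which equals $\partial/\partial v_n$ in the variables $v_1,\dots,v_n$. Under $E\cong(\K^{1|1})^{\otimes n}$ this operator gives the action of the odd part of $\mathfrak{p}(1)$. This places the representations of Im and Norton in the smallest case of Moon's duality.

\end{document}
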